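\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\lio}{\boldsymbol{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\title[M\"obius cancellation for Beurling integers]{M\"obius cancellation for Beurling integers with density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
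We show that if the integers of a Beurling number system have positive density, then its M\"obius function $\mob$ satisfies
$$
\sum_{n\le x}\mob(n)=o(x)\qquad\text{and}\qquad \sum_n\frac{\mob(n)}n=0,
$$
and Hal\'asz's mean value theorem holds in the system. Nothing is assumed about the primes; in particular, no Chebyshev bound is needed.
\end{abstract}

\maketitle

\section{Introduction}
Following A.\ Beurling \cite{Be}, we call any unbounded sequence of reals $1<p_1\le p_2\le\ldots$ a system of {\em generalized primes}. Their formal products are the {\em generalized integers}, and $N(x)$ counts those not exceeding $x$. The system {\em has density} if
\beq\label{dens}
N(x)\sim ax\quad\text{for some }a>0.
\eeq
The M\"obius function $\mob$ keeps its usual definition, and one may ask whether
\beq\label{Mx}
M(x):=\sum_{n\le x}\mob(n)=o(x),
\eeq
or even
\beq\label{mx}
\lim_{x\to\infty}\sum_{n\le x}\frac{\mob(n)}n=0
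\eeq
(by partial summation, \eqref{mx} implies \eqref{Mx}). For the ordinary integers, both relations are classical equivalents of the Prime Number Theorem (PNT). For generalized integers, \eqref{dens} does not imply the PNT \cite{Be}, \cite{Di}. By Hall's examples \cite{Ha}, it does not even imply the Chebyshev bound
\beq\label{cheb}
\#\{j:p_j\le x\}\ll x/\log x.
\eeq

Several sufficient conditions for \eqref{Mx} are known. Zhang \cite{Zh} proved it when $N(x)=ax+O(x/\log^\gamma x)$ with $\gamma>1$. Debruyne, Diamond and Vindas \cite{De-Di-Vi} derived it from the PNT together with $N(x)\ll x$, and also from \eqref{cheb} together with a mean estimate for $N(x)-ax$. The closest result to ours is due to Debruyne, Maes and Vindas \cite{De-Ma-Vi}: Hal\'asz's theorem \cite{Hal}, and with it \eqref{Mx}, holds under \eqref{dens} and \eqref{cheb}. Conditions on the primes which give \eqref{mx} were found by Kahane and Sa\"ias \cite{Ka-Sa} and by Debruyne and Vindas \cite{De-Vi}. Each of these results needs either an error term in \eqref{dens} or a hypothesis on the primes. To our knowledge, it has been an open problem whether density alone implies \eqref{Mx}, let alone \eqref{mx}. This note answers both questions in the affirmative.

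Our starting point is the method by which Gomilko, Lema\'nczyk and de la Rue \cite{Go-Le-Ru}, adapting a second moment argument of Tao \cite{Ta}, pass from logarithmic to ordinary averages. One first shows that the {\em absolute values} of local sums are small on logarithmic average. As this is an estimate for a nonnegative quantity, Markov's inequality then makes the ordinary averages small along a set of full logarithmic density.\footnote{In \cite{Go-Le-Ru} this is applied to zero entropy dynamical systems, and also to $M(x)$ and the PNT for the ordinary integers. For a recent extension of the dynamical result, see \cite{Aa-Da-Ku-Le}.} We will see that the second moment estimate needs nothing beyond \eqref{dens}, once the windows are taken in the variable $\log x$. The new step is that, for multiplicative functions, the same logarithmic average controls {\em every} large $x$, so no exceptional set remains (Theorem~\ref{t:transfer}).

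To state the result, we use the language of measures \cite{Di-Zh}. A {\em number system} is a positive Borel measure $d\Pi$ on $(1,\infty)$, finite on bounded sets. Given a Borel function $g$ with $|g|\le1$, set
$$
dN:=\exp^*(d\Pi),\qquad dM:=\exp^*(-d\Pi),\qquad dF:=\exp^*(g\,d\Pi),
$$
where the exponential refers to multiplicative convolution, and let $N(x)$, $M(x)$, $F(x)$ be the masses of $[1,x]$. Generalized primes correspond to $d\Pi=\sum_p\sum_{k\ge1}\delta_{p^k}/k$; we call such systems {\em discrete}. For them, $g(p^k)=f(p)^k$ gives $F(x)=\sum_{n\le x}f(n)$ for a completely multiplicative $f$ with $|f|\le1$.\footnote{If several prime powers have the same value, $g$ is the corresponding weighted average.} Finally, let
$$
D(t):=\int_1^\infty\bigl(1-\re(g(x)x^{-it})\bigr)\frac{d\Pi(x)}x,\qquad t\in\R.
$$
We can now state the main theorem.

\begin{Th}\label{t:main}
Assume that a number system satisfies \eqref{dens}, and let $|g|\le1$. If $D(t)=\infty$ for all $t\in\R$, then $F(x)=o(x)$. If $D(t)<\infty$ for some $t\in\R$, then
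\beq\label{halasz}
F(x)=\frac{a\,x^{1+it}}{1+it}\exp\left(-\int_{(1,x]}\bigl(1-g(y)y^{-it}\bigr)\frac{d\Pi(y)}y\right)+o(x).
\eeq
\end{Th}

For $g=-1$ the first alternative always holds, and an additional argument gives the following.

\begin{Cor}\label{c:main}
In every number system satisfying \eqref{dens}, we have $M(x)=o(x)$ and $\int_{[1,x]}dM(y)/y\to0$. In particular, \eqref{Mx} and \eqref{mx} hold for all generalized integers with density.
\end{Cor}

Here \eqref{dens} cannot be relaxed to $N(x)\asymp x$ (Remark~\ref{r:sharp}). On the other hand, the order of growth of $N(x)/x$ is irrelevant for cancellation. We prove the first assertion of Theorem~\ref{t:main}, with $o(N(x))$ in place of $o(x)$, assuming only regular variation:
\beq\label{RV}
\lim_{x\to\infty}N(cx)/N(x)=c\quad\text{for each }c>0.
\eeq
The last section contains consequences for discrete systems: Wirsing's theorem, the equidistribution of the number of prime factors in residue classes, and Euler's formula for the Liouville function.

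We end the introduction with notation. We work in the variable $u=\log x$, so from now on $*$ is additive convolution on $[0,\infty)$, and $g$ is regarded as a function of this variable. Let $\varpi$ be the image of $d\Pi(x)/x$ under the logarithm, and set
$$
\nu:=\exp^*(\varpi),\qquad \check\nu:=\exp^*(-\varpi),\qquad \va:=\exp^*(g\varpi).
$$
These are the images of $dN(x)/x$, $dM(x)/x$ and $dF(x)/x$. With $E(u):=e^{-u}\one_{[0,\infty)}(u)$, we have
$$
A(u):=e^{-u}N(e^u)=(E*\nu)(u),\qquad B(u):=e^{-u}F(e^u)=(E*\va)(u).
$$
For $\sigma>0$, let
$$
\va_\sigma:=\exp^*(e^{-\sigma v}g\varpi)=e^{-\sigma v}\va,\qquad
\va^\sigma:=\exp^*\bigl((1-e^{-\sigma v})g\varpi\bigr).
$$
Taking $g=1$ and $g=-1$ defines $\nu_\sigma,\nu^\sigma$ and $\check\nu_\sigma,\check\nu^\sigma$. Expanding the exponentials, we get
\beq\label{split}
\va=\va_\sigma*\va^\sigma,\qquad |\va_\sigma|\le\nu_\sigma,\qquad |\va^\sigma|\le\nu^\sigma\le\nu.
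\eeq
The value of the zeta function of the system at $1+\sigma$ is
\beq\label{zeta}
Z_\sigma:=\nu_\sigma(\R)=\exp\int e^{-\sigma v}\,d\varpi(v)=(1+\sigma)\int_0^\infty A(u)e^{-\sigma u}\,du.
\eeq

\section{A smooth form of Daboussi's inequality}

The purpose of this section is to bound the upper limit of $|F|/N$ by a logarithmic mean of its values.

\begin{Th}\label{t:transfer}
Assume \eqref{RV}. Then, for each $|g|\le1$ and each $\sigma>0$,
\beq\label{transfer}
\limsup_{x\to\infty}\frac{|F(x)|}{N(x)}\le\sigma+\frac{\int_0^\infty|B(u)|e^{-\sigma u}\,du}{\int_0^\infty A(u)e^{-\sigma u}\,du}.
\eeq
\end{Th}

This is a variant of the inequality behind Daboussi's proof of the PNT \cite{Da} (see also \cite{Da-In}). Daboussi separates the primes below $y$ from those above $y$. This leads to sums over $y$-smooth integers, which he estimates using information on the primes. We split the mass of each prime instead, as in \eqref{split}. The first factor is then the original measure damped by $e^{-\sigma v}$, so no new sum appears.\footnote{For $g=1$, this uses the classical infinite divisibility of the zeta distribution $\nu_\sigma/Z_\sigma$.}

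We need two lemmas. A function $K\colon\R\to\C$ is called {\em admissible} if it vanishes on $(-\infty,0)$, is continuous outside a countable set, and satisfies $K(v)\ll e^{-\vep v}$ for some $\vep>0$.

\begin{Lemma}\label{l:flat}
Assume \eqref{RV}. Then $A(u+w)/A(u)\to1$ as $u\to\infty$, locally uniformly in $w$. For each $\vep>0$,
\beq\label{potter}
A(u+w)+\nu([u+w,u+w+1])\ll_\vep e^{\vep|w|}A(u)\qquad(u\ge0,\ w\in\R).
\eeq
Moreover, $(K*\nu)(u)/A(u)\to\int K$ for each admissible $K$.
\end{Lemma}

\begin{proof}
Since $N$ is monotone, \eqref{RV} holds locally uniformly in $c$, which is the first assertion. Iterate it in steps of length at most one, and note that $A$ is bounded above and below on compact subsets of $[0,\infty)$. This gives \eqref{potter} for $A$. The bound for $\nu$ follows from $\nu([y,y+1])\le eA(y+1)$.

By \eqref{RV}, the measures $dN(e^uy)/N(e^u)$ tend vaguely to $dy$ on $(0,\infty)$. Equivalently, $\nu(u+dw)/A(u)$ tends vaguely to $dw$ on $\R$. As $K$ is bounded and continuous almost everywhere, the integrals of $K(-w)$ over bounded intervals converge. The tails are uniformly small by \eqref{potter}.
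\end{proof}

In particular, $Z_\sigma<\infty$ for all $\sigma>0$.

\begin{Lemma}\label{l:sifted}
Assume \eqref{RV}, and let $\sigma>0$. If $K$ is admissible, then so is $K*\va_\sigma$, and
$$
\lim_{u\to\infty}\frac{(K*\nu^\sigma)(u)}{A(u)}=\frac1{Z_\sigma}\int K.
$$
\end{Lemma}

\begin{proof}
We have $\int e^{\sigma v/2}\,d|\va_\sigma|\le Z_{\sigma/2}<\infty$, so $K*\va_\sigma$ decays exponentially. By dominated convergence, it is continuous at each point which is not the sum of a discontinuity of $K$ and an atom of $\va_\sigma$. Hence it is admissible.

In particular, $K*\check\nu_\sigma$ is admissible. Its integral is $Z_\sigma^{-1}\int K$, because $\check\nu_\sigma(\R)=1/Z_\sigma$. Since $\nu^\sigma=\check\nu_\sigma*\nu$, it remains to apply Lemma~\ref{l:flat} to $K*\check\nu_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
By \eqref{split}, we have $|B|\le|E*\va_\sigma|*\nu^\sigma$. The function $|E*\va_\sigma|$ is admissible, so Lemma~\ref{l:sifted} gives
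\beq\label{L1}
\limsup_{u\to\infty}\frac{|B(u)|}{A(u)}\le\frac1{Z_\sigma}\|E*\va_\sigma\|_{L^1}.
\eeq
Let $\widetilde E(u):=e^{-\sigma u}E(u)$. Then $(\widetilde E*\va_\sigma)(u)=e^{-\sigma u}B(u)$, and
$$
\|(E-\widetilde E)*\va_\sigma\|_{L^1}\le\|E-\widetilde E\|_{L^1}Z_\sigma\le\sigma Z_\sigma.
$$
Thus $\|E*\va_\sigma\|_{L^1}\le\sigma Z_\sigma+\int_0^\infty|B(u)|e^{-\sigma u}\,du$. Insert this in \eqref{L1} and use \eqref{zeta}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

The first assertion of Theorem~\ref{t:main} is a special case of the following.

\begin{Th}\label{t:zero}
Assume \eqref{RV}, and let $|g|\le1$. If $D(t)=\infty$ for all $t\in\R$, then $F(x)=o(N(x))$.
\end{Th}

We begin with the second moment estimate. It plays the role of the hypothesis of \cite[Theorem~2.1]{Go-Le-Ru}.

\begin{Prop}\label{p:second}
Under the assumptions of Theorem~\ref{t:zero}, set
$$
R(H):=\limsup_{u\to\infty}\frac1H\int_0^H\left|\frac{B(u+w)}{A(u)}\right|^2dw.
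$$
Then $R(H)\to0$ as $H\to\infty$.
\end{Prop}

\begin{proof}
Fix $\sigma>0$ and $0<\delta\le1$. Let $K:=E*\va_\sigma/Z_\sigma$, $b:=\delta^{-1}\one_{[0,\delta]}$, and
$$
\psi_u(w):=Z_\sigma\frac{(b*\va^\sigma)(u+w)}{A(u)},\qquad w\in\R.
$$
By \eqref{split}, we have $(b*B)(u+w)/A(u)=(K*\psi_u)(w)$ and
$$
|\psi_u(w)|\le\Psi_u(w):=Z_\sigma\frac{(b*\nu^\sigma)(u+w)}{A(u)}.
$$
Lemmas~\ref{l:flat} and~\ref{l:sifted} show that $\Psi_u(w)\to1$ for each $w$ as $u\to\infty$, and that $\Psi_u(w)\ll_{\sigma,\delta,\vep}e^{\vep|w|}$ for each $\vep>0$.

On $[0,H]$, the function $K*\psi_u$ depends only on the restrictions of $\psi_u$ to $[0,H]$ and to $(-\infty,0)$. We apply Plancherel's theorem to the first part and the triangle inequality to the second. By dominated convergence,
$$
\limsup_{u\to\infty}\|K*\psi_u\|_{L^2[0,H]}\le\|\widehat K\|_\infty\sqrt H+C_\sigma,
$$
where $\widehat K(t)=\int K(v)e^{-itv}\,dv$, and $C_\sigma<\infty$ is the $L^2[0,\infty)$ norm of $w\mapsto\int_w^\infty|K|$.

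Next, by Lemma~\ref{l:flat},
$$
|B-b*B|\le|E-b*E|*\nu=\bigl(\|E-b*E\|_{L^1}+o(1)\bigr)A.
$$
Letting $\delta\to0$, we obtain
\beq\label{RH}
R(H)^{1/2}\le\|\widehat K\|_\infty+C_\sigma H^{-1/2}.
\eeq
Finally,
$$
|\widehat K(t)|=\frac1{\sqrt{1+t^2}}\exp\left(-\int e^{-\sigma v}\bigl(1-\re(g(v)e^{-itv})\bigr)\,d\varpi(v)\right).
$$
These functions are continuous in $t$ and bounded by $(1+t^2)^{-1/2}$. As $\sigma\downarrow0$, they decrease to $0$ at each $t$, because $D(t)=\infty$. By Dini's theorem, $\|\widehat K\|_\infty\to0$. Now let $H\to\infty$ and then $\sigma\to0$ in \eqref{RH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zero}]
Let $\eta>0$. By Proposition~\ref{p:second}, the Cauchy--Schwarz inequality and Lemma~\ref{l:flat}, there are $H$ and $U$ such that
$$
\int_u^{u+H}|B|\le\eta\int_u^{u+H}A\qquad\text{for all }u\ge U.
$$
Multiply by $e^{-\sigma u}$ and sum over $u=U+jH$, $j\ge0$. This gives
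$$
\int_0^\infty|B(u)|e^{-\sigma u}\,du\le\int_0^U|B|+\eta e^{\sigma H}\int_0^\infty A(u)e^{-\sigma u}\,du.
$$
Since $2\varpi(\R)\ge D(0)=\infty$, the last integral tends to infinity as $\sigma\to0$, by \eqref{zeta}. Theorem~\ref{t:transfer} now yields $\limsup|F(x)|/N(x)\le\eta$.
\end{proof}

We turn to the case $D(t)<\infty$, which for the ordinary integers goes back to Delange \cite{De}. It is usually treated with the Tur\'an--Kubilius inequality, whose standard proof uses \eqref{cheb}. We will use the variance of a positive multiplicative function instead.

Assume \eqref{dens}. Then $A$ is bounded and $A(u)\to a$, so
\beq\label{masses}
\nu([w,w+T])\ll T\quad\text{and}\quad\nu([0,T])\gg T\qquad(w\in\R,\ T\ge1).
\eeq
Fix $z>0$, and let $\varpi_1,\varpi_2$ be the restrictions of $\varpi$ to $(0,z]$ and $(z,\infty)$. Set $\nu_2:=\exp^*(\varpi_2)$ and $A_2:=E*\nu_2$. Then $A_2=A*\exp^*(-\varpi_1)$, and the last measure has finite total variation. Hence $A_2$ is bounded and
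$$
A_2(u)\to a_z:=ae^{-\varpi((0,z])}.
$$

Consider the finite sequences $\omega=(v_1,\ldots,v_k)$, $k\ge0$, with the measure $\mathbf N:=\sum_k\varpi_2^{\otimes k}/k!$, and write $|\omega|:=\sum_jv_j$. For bounded $h$, the image of $\prod_jh(v_j)\,\mathbf N(d\omega)$ under $\omega\mapsto|\omega|$ is $\exp^*(h\varpi_2)$. For $u\ge0$, let $\EE_u$ denote expectation with respect to the probability measure $E(u-|\omega|)\,\mathbf N(d\omega)/A_2(u)$.

\begin{Lemma}\label{l:moments}
Assume \eqref{dens}. Let $c\ge0$ be a bounded Borel function, and let $u\to\infty$.
\begin{enumerate}
\item[(i)] If $\int c\,d\varpi<\infty$, then $\EE_u\sum_jc(v_j)\to\int c\,d\varpi_2$.
\item[(ii)] If $\int c^2\,d\varpi<\infty$, then $\EE_u\prod_j(1+c(v_j))\sim\exp\int_{(z,u]}c\,d\varpi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The expectation in (i) equals $(A_2*(c\varpi_2))(u)/A_2(u)$, and dominated convergence applies.

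The expectation in (ii) equals $(A_2*\exp^*(c\varpi_2))(u)/A_2(u)$. Here $c\varpi_2$ can be replaced by its restriction to $(z,u]$. The exponential of this restriction is $\exp\int_{(z,u]}c\,d\varpi$ times a probability measure $Q_u$, whose mean is $\int_{(z,u]}vc(v)\,d\varpi(v)$. It suffices to show that this mean is $o(u)$. Indeed, we then have $Q_u([0,u/2])\to1$, and therefore $(A_2*Q_u)(u)\to a_z$.

The identity $v\nu=\nu*(v\varpi)$ gives
$$
\nu([0,u])\int_{(0,u]}v\,d\varpi\le2u\,\nu([0,2u]).
$$
By \eqref{masses}, we get $\int_{(0,u]}v\,d\varpi\ll u$, and so $\int_{(0,u]}v^2\,d\varpi\ll u^2$. For each fixed $w$, the Cauchy--Schwarz inequality now gives
$$
\int_{(0,u]}vc\,d\varpi\le O_w(1)+O\biggl(u\Bigl(\int_{(w,\infty)}c^2\,d\varpi\Bigr)^{1/2}\biggr).
$$
Taking $w$ large shows that the mean is $o(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In view of Theorem~\ref{t:zero}, we may assume that $D(t)<\infty$. Write $g_0(v):=g(v)e^{-itv}=r(v)e^{i\theta(v)}$, where $0\le r\le1$, $|\theta|\le\pi$, and $\theta=0$ when $r=0$. Then
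\beq\label{polar}
(1-r)+\theta^2+|g_0-1-i\theta|\ll1-\re g_0.
\eeq
Take $z$ so large that $\vep:=\int(1-\re g_0)\,d\varpi_2\le1$, and set $\Theta(u):=\int_{(z,u]}\theta\,d\varpi$. The implied constants below do not depend on $z$.

\textbf{Step 1.} We claim that
\beq\label{conc}
\limsup_{u\to\infty}\EE_u\Bigl|\prod_jg_0(v_j)-e^{i\Theta(u)}\Bigr|\ll\sqrt\vep.
\eeq
Let $c$ be the positive or the negative part of $\theta$, and set
$$
C(u):=\int_{(z,u]}c\,d\varpi,\qquad Y:=e^{-C(u)}\prod_j(1+c(v_j)).
$$
Lemma~\ref{l:moments}(ii), applied to $c$ and to $2c+c^2$, gives $\EE_uY\to1$ and $\EE_uY^2\to\exp\int c^2\,d\varpi_2$. Hence $\limsup\EE_u|Y-1|\ll\sqrt\vep$.

We have $\min(2,|\log Y|)\ll|Y-1|$, and
$$
\Bigl|\sum_jc(v_j)-C(u)-\log Y\Bigr|\le\sum_j\theta(v_j)^2.
$$
Using Lemma~\ref{l:moments}(i) and adding the two choices of $c$, we obtain
$$
\limsup_{u\to\infty}\EE_u\min\Bigl(2,\Bigl|\sum_j\theta(v_j)-\Theta(u)\Bigr|\Bigr)\ll\sqrt\vep.
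$$
Since $1-\prod_jr(v_j)\le\sum_j(1-r(v_j))$, one more application of Lemma~\ref{l:moments}(i) gives \eqref{conc}.

\textbf{Step 2.} Let $E_t(u):=e^{-itu}E(u)$, and let $\va_l:=\exp^*(g_0\varpi_l)$ for $l=1,2$. Then
\beq\label{Ft}
e^{-(1+it)u}F(e^u)=(E_t*\va_2*\va_1)(u).
\eeq
By Lemma~\ref{l:flat}, the bounded function $E_t*\nu$ tends to $a/(1+it)$. Convolving with $\exp^*(-\varpi_1)$, we see that $E_t*\nu_2$ tends to $a_z/(1+it)$. As $|E_t|=E$, it follows from \eqref{conc} that
$$
(E_t*\va_2)(u)=a_z\left(\frac{e^{i\Theta(u)}}{1+it}+O(\sqrt\vep)\right)+o(1).
$$
This function is bounded, since $|E_t*\va_2|\le A_2$.

For fixed $v$, we have $\Theta(u)-\Theta(u-v)\to0$. This follows from the Cauchy--Schwarz inequality, since $\int\theta^2\,d\varpi<\infty$ and $\varpi((u-v,u])\le\nu((u-v,u])$ is bounded in $u$. Also,
$$
a_z|\va_1|(\R)\le a,\qquad a_z\va_1(\R)=a\exp\Bigl(-\int(1-g_0)\,d\varpi_1\Bigr).
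$$
By dominated convergence, \eqref{Ft} therefore equals
$$
\frac a{1+it}\exp\Bigl(-\int(1-g_0)\,d\varpi_1+i\Theta(u)\Bigr)+O(a\sqrt\vep)+o(1).
$$
By \eqref{polar}, we have $i\Theta(u)=-\int_{(z,u]}(1-g_0)\,d\varpi+O(\vep)$. So \eqref{halasz} holds up to an additional error $O(ax\sqrt\vep)$. Finally, $\vep\to0$ as $z\to\infty$.
\end{proof}

\section{Proof of Corollary~\ref{c:main} and related results}

We first check the hypothesis of Theorem~\ref{t:zero} for $g=-1$.

\begin{Lemma}\label{l:nolattice}
Assume \eqref{RV} and $\varpi(\R)=\infty$. Then $\int(1-\cos\tau v)\,d\varpi(v)=\infty$ for each $\tau\ne0$.
\end{Lemma}

\begin{proof}
Let $I_\sigma:=\int A(u)e^{-(\sigma+i\tau)u}\,du$. Since $A=E*\nu$, we have
$$
\frac{|1+\sigma+i\tau|\,|I_\sigma|}{Z_\sigma}=\exp\left(-\int e^{-\sigma v}(1-\cos\tau v)\,d\varpi(v)\right).
$$
Translating the variable by $h:=\pi/|\tau|$ changes the sign of $e^{-i\tau u}$, so
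$$
2|I_\sigma|\le\int_\R\bigl|A(u)-e^{-\sigma h}A(u+h)\bigr|e^{-\sigma u}\,du.
$$
The right-hand side is $o(Z_\sigma)$ as $\sigma\to0$, because $A(u+h)/A(u)\to1$ and $Z_\sigma\to\infty$. The lemma follows.
\end{proof}

\begin{Th}\label{t:mobRV}
If \eqref{RV} holds and $\int d\Pi(x)/x=\infty$, then $M(x)=o(N(x))$.
\end{Th}

\begin{proof}
For $g=-1$, we have $D(t)=\int(1+\cos tv)\,d\varpi(v)$. This is infinite for $t=0$ by assumption. For $t\ne0$, use Lemma~\ref{l:nolattice} and the inequality $1-\cos2y\le4(1+\cos y)$. Now apply Theorem~\ref{t:zero}.
\end{proof}

To reach \eqref{mx}, set $m(u):=\check\nu([0,u])=\int_{[1,e^u]}dM(y)/y$, with $m(u)=0$ for $u<0$. Let $P_\sigma$ be the probability measure $\nu_\sigma/Z_\sigma$.

\begin{Prop}\label{p:lowpass}
Assume \eqref{dens}. Then $\sup_u|(m*P_\sigma)(u)|\ll\sigma$ for $0<\sigma\le1$.
\end{Prop}

\begin{proof}
By \eqref{zeta}, we have $Z_\sigma\asymp1/\sigma$ for $0<\sigma\le1$. Since $\nu=\nu_\sigma*\nu^\sigma$,
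$$
\nu_\sigma([0,1/\sigma])\,\nu^\sigma([w,w+1/\sigma])\le\nu([w,w+2/\sigma]).
$$
Together with \eqref{masses}, this gives
\beq\label{rough}
\nu^\sigma([w,w+1/\sigma])\ll1\qquad\text{uniformly in }w.
\eeq

Let $J:=\one_{[0,\infty)}$. Since $\check\nu*\nu_\sigma=\check\nu^\sigma$, we have $m*P_\sigma=J*\check\nu^\sigma/Z_\sigma$. For $\sigma\le1/2$, write
$$
\check\nu^{2\sigma}=\beta*\check\nu^\sigma,\qquad\beta:=\exp^*\bigl(-(e^{-\sigma v}-e^{-2\sigma v})\varpi\bigr).
$$
Then $\beta(\R)=Z_{2\sigma}/Z_\sigma$, whence
$$
m*P_{2\sigma}-m*P_\sigma=\frac1{Z_{2\sigma}}\bigl(J*\beta-\beta(\R)J\bigr)*\check\nu^\sigma.
$$
The function in parentheses vanishes for $v<0$ and equals $-\beta((v,\infty))$ for $v\ge0$. Moreover,
$$
|\beta|((v,\infty))\le e^{-\sigma v/2}\int e^{\sigma y/2}\,d|\beta|(y)\le e^{-\sigma v/2}\frac{Z_{\sigma/2}}{Z_{3\sigma/2}}\ll e^{-\sigma v/2}.
$$
Using $|\check\nu^\sigma|\le\nu^\sigma$ and \eqref{rough}, we obtain $|m*P_{2\sigma}-m*P_\sigma|\ll\sigma$ everywhere.

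For fixed $u$, we have $|(m*P_\sigma)(u)|\le\nu([0,u])^2/Z_\sigma\to0$ as $\sigma\to0$. Summing the differences along $\sigma,\sigma/2,\sigma/4,\ldots$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Density implies \eqref{RV}. It also implies $Z_\sigma\to\infty$, that is, $\varpi(\R)=\infty$. So $M(x)=o(x)$ by Theorem~\ref{t:mobRV}.

By partial summation, $m(u)-m(u-v)\to0$ as $u\to\infty$ for each fixed $v$. By \eqref{masses}, we also have $|m(u)-m(u-v)|\ll1+v$. Since $P_\sigma$ has a finite mean, dominated convergence gives $m(u)-(m*P_\sigma)(u)\to0$. Hence $\limsup|m(u)|\ll\sigma$ by Proposition~\ref{p:lowpass}, and we let $\sigma\to0$.
\end{proof}

\begin{Remark}\label{r:sharp}
Two-sided bounds on $N(x)/x$ do not suffice for Corollary~\ref{c:main} (see also the examples in \cite{De-Di-Vi}). Take $\varpi:=\sum_{j\text{ odd}}(2/j)\delta_j$. Since $\exp\sum_{j\text{ odd}}2y^j/j=(1+y)/(1-y)$, we get
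$$
\nu=\delta_0+2\sum_{j\ge1}\delta_j,\qquad\check\nu=\delta_0+2\sum_{j\ge1}(-1)^j\delta_j.
$$
Thus $N(x)\asymp x$, while $M$ has a jump of size $2e^j$ at $x=e^j$.
\end{Remark}

\section{Miscellanea}

All systems in this section are discrete and satisfy \eqref{RV}. Then $\sum_pp^{-2}\le Z_1<\infty$, so the higher prime powers contribute $O(1)$ to $D(t)$ and to the integral in Lemma~\ref{l:nolattice}.

\subsection{Wirsing's theorem}
For the ordinary integers, the following is the theorem of Wirsing \cite{Wi}.

\begin{Prop}
Assume \eqref{dens}. Then $\lim_{x\to\infty}x^{-1}\sum_{n\le x}f(n)$ exists for each multiplicative function $f$ with values in $[-1,1]$.
\end{Prop}

\begin{proof}
Suppose first that $f$ is completely multiplicative, so that $g$ is real. For $s\in[-1,1]$, we have $1-\cos2y\le4(1-s\cos y)$. By Lemma~\ref{l:nolattice}, it follows that $D(t)=\infty$ for $t\ne0$. If $D(0)=\infty$ as well, the limit is $0$. Otherwise, \eqref{halasz} shows that it equals $ae^{-D(0)}$.

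In general, $f$ is the Dirichlet convolution of a multiplicative function $h$ with the completely multiplicative function that agrees with $f$ on the primes. Here $h(p)=0$ and $|h(p^k)|\le2$, so $\sum_n|h(n)|/n<\infty$. The result follows by dominated convergence.
\end{proof}

\subsection{The number of prime factors}
Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity.

\begin{Prop}
Assume \eqref{RV} and $\sum_p1/p=\infty$. Then, for all integers $q\ge1$ and $j$,
$$
\#\{n\le x:\Omega(n)\equiv j\bmod q\}\sim N(x)/q.
$$
\end{Prop}

\begin{proof}
Let $\xi\ne1$ be a $q$-th root of unity, and let $f=\xi^\Omega$. Then $D(0)=\infty$, since $\sum_p1/p=\infty$. For $t\ne0$, Lemma~\ref{l:nolattice} and the inequality $1-\cos qy\le q^2(1-\re(\xi e^{-iy}))$ give $D(t)=\infty$. By Theorem~\ref{t:zero}, we have $\sum_{n\le x}\xi^{\Omega(n)}=o(N(x))$. The claim follows by orthogonality of the characters modulo $q$.
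\end{proof}

\subsection{Euler's formula for the Liouville function}
Let $\lio:=(-1)^\Omega$. Kahane and Sa\"ias \cite{Ka-Sa} extended Euler's formula $\sum_n\lio(n)/n=0$ to generalized integers, under a condition on the primes which implies \eqref{dens}. Density alone is enough. Indeed,
$$
\sum_{n\le x}\frac{\lio(n)}n=\sum_d\frac1{d^2}\,m\Bigl(\log\frac x{d^2}\Bigr),
$$
where $\sum_dd^{-2}<\infty$, and $m$ is bounded and tends to $0$ by Corollary~\ref{c:main}.

This also says something about the ordinary integers. Let $S$ be the semigroup generated by an arbitrary set of ordinary primes, and suppose that $\#(S\cap[1,x])\sim ax^\rho$ with $a,\rho>0$. The numbers $p^\rho$, with $p$ a prime in $S$, generate a system with density. Therefore
$$
\sum_{n\in S}\frac{\lio(n)}{n^\rho}=\sum_{n\in S}\frac{\mob(n)}{n^\rho}=0.
$$

\footnotesize
\begin{thebibliography}{99}

\bibitem{Aa-Da-Ku-Le} J.\ Aaronson, A.\ I.\ Danilenko, J.\ Ku\l aga-Przymus, M.\ Lema\'nczyk, {\em Unveiling universality, enclosedness, and orthogonality in dynamics}, arXiv:2604.21392.

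\bibitem{Be} A.\ Beurling, {\em Analyse de la loi asymptotique de la distribution des nombres premiers g\'en\'eralis\'es. I}, Acta Math.\ {\bf 68} (1937), 255--291.

\bibitem{Da} H.\ Daboussi, {\em Sur le th\'eor\`eme des nombres premiers}, C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ {\bf 298} (1984), 161--164.

\bibitem{Da-In} H.\ Daboussi, K.-H.\ Indlekofer, {\em Two elementary proofs of Hal\'asz's theorem}, Math.\ Z.\ {\bf 209} (1992), 43--52.

\bibitem{De-Di-Vi} G.\ Debruyne, H.\ G.\ Diamond, J.\ Vindas, {\em $M(x)=o(x)$ estimates for Beurling numbers}, J.\ Th\'eor.\ Nombres Bordeaux {\bf 30} (2018), 469--483.

\bibitem{De-Ma-Vi} G.\ Debruyne, F.\ Maes, J.\ Vindas, {\em Hal\'asz's theorem for Beurling generalized numbers}, Acta Arith.\ {\bf 194} (2020), 59--72.

\bibitem{De-Vi} G.\ Debruyne, J.\ Vindas, {\em On Diamond's $L^1$ criterion for asymptotic density of Beurling generalized integers}, Michigan Math.\ J.\ {\bf 68} (2019), 211--223.

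\bibitem{De} H.\ Delange, {\em Sur les fonctions arithm\'etiques multiplicatives}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 78} (1961), 273--304.

\bibitem{Di} H.\ G.\ Diamond, {\em A set of generalized numbers showing Beurling's theorem to be sharp}, Illinois J.\ Math.\ {\bf 14} (1970), 29--34.

\bibitem{Di-Zh} H.\ G.\ Diamond, W.-B.\ Zhang, {\em Beurling Generalized Numbers}, Mathematical Surveys and Monographs 213, Amer.\ Math.\ Soc., 2016.

\bibitem{Go-Le-Ru} A.\ Gomilko, M.\ Lema\'nczyk, T.\ de la Rue, {\em M\"obius orthogonality in density for zero entropy dynamical systems}, arXiv preprint, 2019.

\bibitem{Hal} G.\ Hal\'asz, {\em \"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen}, Acta Math.\ Acad.\ Sci.\ Hungar.\ {\bf 19} (1968), 365--403.

\bibitem{Ha} R.\ S.\ Hall, {\em Beurling generalized prime number systems in which the Chebyshev inequalities fail}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 40} (1973), 79--82.

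\bibitem{Ka-Sa} J.-P.\ Kahane, \'E.\ Sa\"ias, {\em Sur l'exemple d'Euler d'une fonction compl\`etement multiplicative de somme nulle}, Enseign.\ Math.\ {\bf 63} (2017), 155--164.

\bibitem{Ta} T.\ Tao, {\em The logarithmically averaged and non-logarithmically averaged Chowla conjectures}, blog post, terrytao.wordpress.com, 20 October 2017.

\bibitem{Wi} E.\ Wirsing, {\em Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen. II}, Acta Math.\ Acad.\ Sci.\ Hungar.\ {\bf 18} (1967), 411--467.

\bibitem{Zh} W.-B.\ Zhang, {\em A generalization of Hal\'asz's theorem to Beurling's generalized integers and its application}, Illinois J.\ Math.\ {\bf 31} (1987), 645--664.

\end{thebibliography}
\end{document}
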